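\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Admissibility of the usual confidence set\\
for one or two normal means with unknown variance:\\
A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{LK17} proved that the usual confidence set for one or two
coefficients in a Gaussian linear regression with unknown variance is
admissible. We give a short and self-contained proof. It uses no prior on
the variance, and no Bayes procedure or Bayes risk has to be computed.
With one additional identity, the same argument shows that the usual set
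is strongly admissible, which answers a question left open by those
authors.
\end{abstract}

\section{Introduction and overview}
\label{S1}

The $t$-interval for a regression coefficient, and the $F$-ellipse for a
pair of coefficients, are reported in routine analyses of the Gaussian
linear model. One would like to be sure that no competitor is at once
smaller and more likely to cover. \cite{LK17} showed that this is so: a
procedure that is at least as good as the usual one in both respects
agrees with it almost everywhere. In this paper we prove their theorem by
an argument of about two pages.

The subject goes back to the case of known variance. There the usual ball
for a $p$-variate normal mean is inadmissible for $p\geq 3$
\citep{Bro66,Jos67} and admissible for $p\leq 2$ \citep{Jos69}; see
\cite{CH12} for a survey. For unknown variance, \cite{KGL10} showed that
the $t$-interval cannot be improved, in expected length and coverage,
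within a certain class of intervals. \cite{LK17} allow arbitrary
randomized sets in dimensions one and two, and they compare sizes through
the conditional expected measure given the variance estimator. Their
proof, the only one we know, introduces a new conjugate prior for the mean
and the variance and evaluates a Bayes risk difference exactly. For $p=2$
it continues with a long analysis of several regions around the boundary
of the confidence set.

Two observations make these steps unnecessary. First, the variance can be
held fixed. The variance estimator is then ancillary, and the usual set is
a ball with a random radius in a pure location model. Second, the prior on
the mean need not be conjugate. It only has to vary slowly, and for the
prior $e^{-\epsilon\|\mu\|}$ this is a consequence of the triangle
inequality. A single pointwise bound then applies inside and outside the
confidence set, uniformly in the radius. The ideas that we take from
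earlier work are listed in Remark~\ref{credit}.

We also obtain more than the original statement. \citet[Remark~3.5]{LK17}
ask whether the usual set is strongly admissible in the sense of
\cite{Jos69}, that is, whether it is enough to compare unconditional
expected measures. We show that it is, by using the assumption on measure
at one value of the variance and the assumption on coverage at another. To
our knowledge this is new, and we state our theorems in this form.

Section~\ref{S2} contains the two admissibility theorems,
Theorems~\ref{t1} and~\ref{t3}, and reduces them to a statement about
location models, Proposition~\ref{core}. That proposition is proved in
Section~\ref{S3}. Results of \cite{LK17} are numbered as in the arXiv
version of their paper.

\section{Main results}
\label{S2}

\subsection{The location-scale model}
\label{S2.1}

Let $x\sim N(\mu,\sigma^2I_p)$ and $s\sim\sigma^2\chi^2_m$ be independent,
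where $m\geq1$ is an integer and where $\mu\in\R^p$ and $\sigma^2>0$ are
unknown. A confidence procedure is a measurable function $\phi(x,s,\mu)$
with values in $[0,1]$, read as the probability that the reported set
contains the point $\mu$ when $(x,s)$ is observed. Its coverage
probability is $E_{\mu,\sigma^2}[\phi(x,s,\mu)]$. Its measure is the
function of the data
$$
\upsilon(\phi)\;=\;\int_{\R^p}\phi(x,s,\nu)\,d\nu\;\in\;[0,\infty].
$$
In the other models below, $\upsilon$ likewise denotes the Lebesgue
integral over the last argument. For a fixed $c>0$, the usual procedure
$\phi_0$ is the indicator of $\|x-\mu\|^2<cs/m$.

\begin{theorem}\label{t1}
Let $p\in\{1,2\}$. If a confidence procedure $\phi_1$ satisfies
\begin{align}
E_{\mu,\sigma^2}[\upsilon(\phi_1)]
  &\;\leq\; E_{\mu,\sigma^2}[\upsilon(\phi_0)],\label{t1.1}\\
E_{\mu,\sigma^2}[\phi_1(x,s,\mu)]
  &\;\geq\; E_{\mu,\sigma^2}[\phi_0(x,s,\mu)]\label{t1.2}
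\end{align}
for all $\mu$ and $\sigma^2$, then $\phi_1=\phi_0$ Lebesgue-almost
everywhere.
\end{theorem}

\begin{remark}\label{versions}
In place of \eqref{t1.1}, Theorem~2.1 of \cite{LK17} assumes that
$E_{\mu,\sigma^2}[\upsilon(\phi_1)\mid s]\leq
E_{\mu,\sigma^2}[\upsilon(\phi_0)\mid s]$ almost everywhere. Taking
expectations gives \eqref{t1.1}, so Theorem~\ref{t1} contains their
result. In the same way, Theorem~\ref{t3} below contains their
Theorem~2.4, where the conditioning is on $\hat\sigma^2$. Both of our
theorems also cover competitors with
$\upsilon(\phi_1)\leq\upsilon(\phi_0)$ almost everywhere.
\end{remark}

All the work is in the following result. Let $x\sim N(\mu,I_p)$, and let
$u$ be independent of $x$, with values in some measurable space and with a
law $P$ that does not depend on $\mu$. Write $E_\mu$ for expectation in
this model, and $M$ for the product measure $dx\,P(du)\,d\mu$.

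\begin{proposition}\label{core}
Let $p\in\{1,2\}$, let $r=r(u)\in(0,\infty)$ be measurable, and let
$\phi_0(x,u,\mu)$ be the indicator of $\|x-\mu\|<r(u)$. If a measurable
function $\phi_1(x,u,\mu)$ with values in $[0,1]$ satisfies
\begin{align}
E_\mu\big[e^{-r^2/2}\,\upsilon(\phi_1)\big]
  &\;\leq\; E_\mu\big[e^{-r^2/2}\,\upsilon(\phi_0)\big],\label{c.1}\\
E_\mu[\phi_1(x,u,\mu)]&\;\geq\; E_\mu[\phi_0(x,u,\mu)]\label{c.2}
\end{align}
for all $\mu\in\R^p$, then $\phi_1=\phi_0$ $M$-almost everywhere.
\end{proposition}

\subsection{The linear regression model}
\label{S2.2}

Now let $y\sim N(Z\beta,\sigma^2I_n)$, where $Z$ is a known $n\times d$
matrix of rank $d<n$ and where $\beta\in\R^d$ and $\sigma^2>0$ are
unknown. Put $m=n-d$ and $\Sigma=(Z'Z)^{-1}$. The least-squares estimator
$\hat\beta\sim N(\beta,\sigma^2\Sigma)$ and the unbiased variance
estimator $\hat\sigma^2\sim\sigma^2\chi^2_m/m$ are independent, and we
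write $\E_{\beta,\sigma^2}$ for expectation under their joint law.

For $p\leq d$, the subscripts $(p)$ and $(\neg p)$ select the first $p$
and the last $d-p$ coordinates of a vector, and $S$ is the upper left
$p\times p$ block of $\Sigma$. A confidence procedure for $\beta_{(p)}$ is
a measurable function $\varphi(\hat\beta,\hat\sigma^2,\beta_{(p)})$ with
values in $[0,1]$. The usual procedure $\varphi_0$ is the indicator of
$\|S^{-1/2}(\hat\beta_{(p)}-\beta_{(p)})\|^2<c\hat\sigma^2$.

\begin{theorem}\label{t3}
Let $p\in\{1,2\}$. If a confidence procedure $\varphi_1$ satisfies
\begin{align}
\E_{\beta,\sigma^2}[\upsilon(\varphi_1)]
  &\;\leq\;\E_{\beta,\sigma^2}[\upsilon(\varphi_0)],\label{t3.1}\\
\E_{\beta,\sigma^2}[\varphi_1(\hat\beta,\hat\sigma^2,\beta_{(p)})]
  &\;\geq\;
\E_{\beta,\sigma^2}[\varphi_0(\hat\beta,\hat\sigma^2,\beta_{(p)})]
\label{t3.2}
\end{align}
for all $\beta$ and $\sigma^2$, then $\varphi_1=\varphi_0$ Lebesgue-almost
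everywhere.
\end{theorem}

Theorem~\ref{t1} is the special case $d=p$, $n=p+m$, $Z'Z=I_p$, with
$x=\hat\beta$ and $s=m\hat\sigma^2$.

\begin{proof}[Proof of Theorem~\ref{t3}]
We first show that, for every $\beta$,
\begin{equation}\label{weighted}
\E_{\beta,1}\big[e^{-c\hat\sigma^2/2}\,\upsilon(\varphi_1)\big]
\;\leq\;
\E_{\beta,1}\big[e^{-c\hat\sigma^2/2}\,\upsilon(\varphi_0)\big].
\end{equation}
[Under the conditional hypothesis of \cite{LK17} this is immediate, because
the weight is a function of $\hat\sigma^2$.] Put $\tau=(1+c/m)^{-1/2}<1$.
By the formula for the $\chi^2_m$-density, the density of $\hat\sigma^2$
under $\sigma=\tau$ is $\tau^{-m}e^{-c\hat\sigma^2/2}$ times its density
under $\sigma=1$. Moreover, mixing $N(b,\tau^2\Sigma)$ over $b$ with the
law $\Pi_\beta=N(\beta,(1-\tau^2)\Sigma)$ gives $N(\beta,\Sigma)$. Hence
\begin{equation}\label{mix}
\int\E_{b,\tau^2}[G]\;\Pi_\beta(db)
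\;=\;\tau^{-m}\,\E_{\beta,1}\big[e^{-c\hat\sigma^2/2}\,G\big]
\end{equation}
for every measurable $G=G(\hat\beta,\hat\sigma^2)\geq0$. Integrating
\eqref{t3.1} at $(b,\tau^2)$ against $\Pi_\beta$ therefore yields
\eqref{weighted}.

Next, let $B=\Sigma_{21}S^{-1}$, where $\Sigma_{21}$ is the lower left
$(d-p)\times p$ block of $\Sigma$. The vector
$w=\hat\beta_{(\neg p)}-B\hat\beta_{(p)}$ is uncorrelated with
$\hat\beta_{(p)}$, and hence independent of it. [If $d=p$, omit $B$, $w$
and $\beta_{(\neg p)}$ throughout.] Restrict the parameters to
$$
\sigma^2=1,\qquad \beta_{(p)}=S^{1/2}\mu,\qquad
\beta_{(\neg p)}=B\beta_{(p)},\qquad \mu\in\R^p,
$$
so that $w$ has mean zero. Then $x=S^{-1/2}\hat\beta_{(p)}\sim N(\mu,I_p)$
is independent of $u=(w,\hat\sigma^2)$. The law $P$ of $u$ is free of
$\mu$ and has a positive Lebesgue density on $\R^{d-p}\times(0,\infty)$.

The map $(\hat\beta,\hat\sigma^2)\mapsto(x,u)$ is linear and invertible,
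so we may define
$\phi_i(x,u,\mu)=\varphi_i(\hat\beta,\hat\sigma^2,S^{1/2}\mu)$ for
$i=0,1$. Then $\phi_0$ is as in Proposition~\ref{core} with
$r^2=c\hat\sigma^2$, and
$\upsilon(\phi_i)=(\det S)^{-1/2}\upsilon(\varphi_i)$. Thus
\eqref{weighted} gives \eqref{c.1}, and \eqref{t3.2} gives \eqref{c.2}. By
the proposition, $\phi_1=\phi_0$ $M$-almost everywhere. Since $M$ has the
same null sets as Lebesgue measure, $\varphi_1=\varphi_0$ Lebesgue-almost
everywhere.
\end{proof}

\begin{remark}\label{oracle}
Proposition~2.3 of \cite{LK17} extends their Theorem~2.1, with its
conditional hypothesis, to competitors that may depend on $\sigma^2$. This
also follows from Proposition~\ref{core}. For each fixed $\sigma$, apply
it to $x/\sigma$ and $\mu/\sigma$ with $u=s$ and $r^2=cs/(m\sigma^2)$;
then use Fubini's theorem in $\sigma^2$. As those authors note, the
extension is false under the unconditional hypothesis. This is consistent
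with the proof above, where \eqref{mix} is used to compare the same
procedure at two different variances.
\end{remark}

\section{Proof of Proposition~\ref{core}}
\label{S3}

Let $f$ be the $N(0,I_p)$-density, and let
$k(u)=(2\pi)^{-p/2}e^{-r(u)^2/2}$ be its value on the sphere of radius
$r(u)$. For $0<\epsilon\leq1$, take the un-normalized prior and marginal
densities
$$
g_\epsilon(\mu)=e^{-\epsilon\|\mu\|},\qquad
h_\epsilon(x)=\int f(x-\mu)\,g_\epsilon(\mu)\,d\mu .
$$
Then $h_\epsilon\uparrow1$ pointwise as $\epsilon\downarrow0$, and
\begin{equation}\label{mass}
\int h_\epsilon(x)\,dx\;=\;\int g_\epsilon(\mu)\,d\mu\;=\;
\begin{cases}2/\epsilon&\text{if }p=1,\\
2\pi/\epsilon^2&\text{if }p=2.\end{cases}
\end{equation}
As functions of $(x,u,\mu)$, the symbols $f$, $k$, $g_\epsilon$ and
$h_\epsilon$ stand for $f(x-\mu)$, $k(u)$, $g_\epsilon(\mu)$ and
$h_\epsilon(x)$. Define two functions and a measure by
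$$
\psi=\phi_1-\phi_0,\qquad W=\big|\sqrt k-\sqrt f\big|,\qquad
dQ=|\psi|\sqrt f\,dM .
$$
We have $W>0$ outside the $M$-null set where $\|x-\mu\|=r(u)$. It
therefore suffices to prove that $\int W\,dQ=0$. We do so with two lemmas,
the first of which extracts all that we need from the hypotheses.

\begin{lemma}\label{L1}
There is a constant $K\in(0,\infty)$ such that, for all $0<\epsilon\leq1$,
$$
\int h_\epsilon W\,dQ\;\leq\;K\epsilon\int h_\epsilon\,dQ\;<\;\infty .
$$
\end{lemma}

\begin{proof}
Multiply \eqref{c.1} and \eqref{c.2} by $g_\epsilon(\mu)$ and integrate
over $\mu$. By Tonelli's theorem,
$$
\int kh_\epsilon\phi_1\,dM\leq\int kh_\epsilon\phi_0\,dM
\qquad\text{and}\qquad
\int fg_\epsilon\phi_1\,dM\geq\int fg_\epsilon\phi_0\,dM .
$$
[In the first inequality, the integral over the true mean has produced
$h_\epsilon$, and $\mu$ now names the integration variable in
$\upsilon$.] These four integrals, and also $\int fh_\epsilon\,dM$, are
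finite by \eqref{mass} and because $k\,\upsilon(\phi_0)$ is bounded. Hence
$\int kh_\epsilon\psi\,dM\leq0\leq\int fg_\epsilon\psi\,dM$, and
subtracting $\int fh_\epsilon\psi\,dM$ gives
\begin{equation}\label{basic}
\int h_\epsilon\,(k-f)\,\psi\,dM\;\leq\;
\int f\,(g_\epsilon-h_\epsilon)\,\psi\,dM .
\end{equation}

Consider the left-hand side. Where $f>k$ we have $\phi_0=1$ and so
$\psi\leq0$; elsewhere $\phi_0=0$ and so $\psi\geq0$. Therefore
$$
(k-f)\,\psi\;=\;|k-f|\,|\psi|\;\geq\;W\sqrt f\,|\psi|,
$$
and the left-hand side of \eqref{basic} is at least
$\int h_\epsilon W\,dQ$.

For the right-hand side, note that $g_\epsilon(x+z)/g_\epsilon(x)$ lies
between $e^{-\epsilon\|z\|}$ and $e^{\epsilon\|z\|}$. Since
$e^{\epsilon t}-1\leq\epsilon e^t$ for $t\geq0$, this gives
$$
|g_\epsilon(x+z)-g_\epsilon(x)|\leq\epsilon\,e^{\|z\|}g_\epsilon(x)
\qquad\text{and}\qquad
g_\epsilon(x+z)\geq e^{-\|z\|}g_\epsilon(x).
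$$
Integrating against $f(z)\,dz$, we get
$|h_\epsilon(x)-g_\epsilon(x)|\leq\epsilon Ag_\epsilon(x)$ and
$h_\epsilon(x)\geq ag_\epsilon(x)$, where $A=\int e^{\|z\|}f(z)\,dz$ and
$a=\int e^{-\|z\|}f(z)\,dz$. Consequently
$$
|g_\epsilon(\mu)-h_\epsilon(x)|\;\leq\;
\epsilon\,a^{-1}\big(e^{\|x-\mu\|}+A\big)\,h_\epsilon(x).
$$
With $K=\sup_z a^{-1}(e^{\|z\|}+A)\sqrt{f(z)}<\infty$, it follows that
$f\,|g_\epsilon-h_\epsilon|\leq K\epsilon h_\epsilon\sqrt f$. The
right-hand side of \eqref{basic} is thus at most
$K\epsilon\int h_\epsilon\,dQ$. This is finite because $|\psi|\leq1$ and
because $h_\epsilon$ and $\sqrt f$ are integrable on $\R^p$.
\end{proof}

The second lemma says that a thin shell around the boundary of the usual
set contributes little. Only here does the dimension matter.

\begin{lemma}\label{L2}
For every $\delta>0$,
$$
\limsup_{\epsilon\downarrow0}\;
\epsilon\int_{\{W\leq\delta\epsilon\}}h_\epsilon\,dQ\;\leq\;16\pi^2\delta .
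$$
\end{lemma}

\begin{proof}
Using $|\psi|\leq1$ and substituting $z=x-\mu$ for $\mu$, we have
$\int_{\{W\leq t\}}h_\epsilon\,dQ\leq H(t)\int h_\epsilon(x)\,dx$, where
$$
H(t)\;=\;\iint_{|\sqrt{f(z)}-\sqrt{k(u)}|\leq t}\sqrt{f(z)}\;dz\,P(du).
$$
If $p=1$, then by \eqref{mass} the quantity in the lemma is at most
$2H(\delta\epsilon)$, which tends to zero by dominated convergence. If
$p=2$, use polar coordinates with $\rho=\|z\|$ and substitute
$v=\sqrt{f(z)}=(2\pi)^{-1/2}e^{-\rho^2/4}$. Then
$v\cdot2\pi\rho\,d\rho=4\pi\,|dv|$, and for each $u$ the variable $v$ is
confined to an interval of length $2t$. Hence $H(t)\leq8\pi t$, and by
\eqref{mass} the quantity in the lemma is at most
$\epsilon\cdot8\pi\delta\epsilon\cdot2\pi/\epsilon^2=16\pi^2\delta$.
\end{proof}

To finish, let $\delta>0$ and split the second integral in Lemma~\ref{L1}
according to whether $W\leq\delta\epsilon$ or not. This gives
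\begin{equation}\label{split}
\int h_\epsilon W\,dQ\;\leq\;
K\epsilon\int_{\{W\leq\delta\epsilon\}}h_\epsilon\,dQ
\;+\;K\int h_\epsilon\min\{\epsilon,W/\delta\}\,dQ .
\end{equation}
As $\epsilon\downarrow0$, the left-hand side increases to $\int W\,dQ$. We
use \eqref{split} twice.

First take $\delta=2K$. The last term is then at most half of the
left-hand side, which is finite by Lemma~\ref{L1}, so it can be absorbed
there. Letting $\epsilon\downarrow0$ and using Lemma~\ref{L2}, we obtain
$\int W\,dQ\leq64\pi^2K^2<\infty$.

Now let $\delta>0$ be arbitrary. The last integrand in \eqref{split} tends
to zero as $\epsilon\downarrow0$, and it is bounded by $W/\delta$, which
we have just shown to be $Q$-integrable. By dominated convergence and
Lemma~\ref{L2}, $\int W\,dQ\leq16\pi^2K\delta$. Letting
$\delta\downarrow0$ gives $\int W\,dQ=0$, and Proposition~\ref{core} is
proved.\qed

\begin{remark}\label{credit}
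(i) Integrating against increasingly flat priors is the method of
\cite{Bly51}, which \cite{Jos69} and \cite{LK17} apply to confidence sets.
The weight $k$ and the sign argument of Neyman--Pearson type in
Lemma~\ref{L1} come from those two papers; $k$ is the weight in the loss
function of \cite{LK17} at unit variance and a flat prior. Slowly varying
non-conjugate priors are a standard tool in point estimation; see
\cite{BH82}.

(ii) Showing that a total risk difference is first finite and then zero is
also an old device, developed by \cite{Bla51}, \cite{Bro66} and
\cite{BF74a,BF74b}, and used by \cite{Jos69} and \cite{LK17}.
Proposition~\ref{core} is in the spirit of the general theorems of Brown
and Fox, but relies on none of them. For constant $r$ it gives Joshi's
theorem. Our simplification consists in fixing the variance and in
Lemmas~\ref{L1} and~\ref{L2}, which take the place of Section~4 and
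Appendices~B--D of \cite{LK17}.

(iii) The vector $w$ is used in the same way, for known variance, by
\citet[Section~4]{KGL10}. Mixing over the mean in order to match two
different variances, as in \eqref{mix}, is a classical idea from
hypothesis testing; see \cite{LS48} and \cite{KS65}.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem[Blackwell(1951)]{Bla51}
D.~Blackwell (1951).
On the translation parameter problem for discrete variables.
\emph{Ann. Math. Statist.} 22, 393--399.

\bibitem[Blyth(1951)]{Bly51}
C.~R. Blyth (1951).
On minimax statistical decision procedures and their admissibility.
\emph{Ann. Math. Statist.} 22, 22--42.

\bibitem[Brown(1966)]{Bro66}
L.~D. Brown (1966).
On the admissibility of invariant estimators of one or more location
parameters. \emph{Ann. Math. Statist.} 37, 1087--1136.

\bibitem[Brown and Fox(1974a)]{BF74a}
L.~D. Brown and M.~Fox (1974a).
Admissibility of procedures in two-dimensional location parameter
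problems. \emph{Ann. Statist.} 2, 248--266.

\bibitem[Brown and Fox(1974b)]{BF74b}
L.~D. Brown and M.~Fox (1974b).
Admissibility in statistical problems involving a location or scale
parameter. \emph{Ann. Statist.} 2, 807--814.

\bibitem[Brown and Hwang(1982)]{BH82}
L.~D. Brown and J.~T. Hwang (1982).
A unified admissibility proof. In \emph{Statistical Decision Theory and
Related Topics III}, Vol.~1, 205--230. Academic Press, New York.

\bibitem[Casella and Hwang(2012)]{CH12}
G.~Casella and J.~T.~G. Hwang (2012).
Shrinkage confidence procedures. \emph{Statist. Sci.} 27, 51--60.

\bibitem[Joshi(1967)]{Jos67}
V.~M. Joshi (1967).
Inadmissibility of the usual confidence sets for the mean of a
multivariate normal population. \emph{Ann. Math. Statist.} 38, 1868--1875.

\bibitem[Joshi(1969)]{Jos69}
V.~M. Joshi (1969).
Admissibility of the usual confidence sets for the mean of a univariate or
bivariate normal population. \emph{Ann. Math. Statist.} 40, 1042--1067.

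\bibitem[Kabaila et~al.(2010)]{KGL10}
P.~Kabaila, K.~Giri and H.~Leeb (2010).
Admissibility of the usual confidence interval in linear regression.
\emph{Electron. J. Statist.} 4, 300--312.

\bibitem[Kiefer and Schwartz(1965)]{KS65}
J.~Kiefer and R.~Schwartz (1965).
Admissible Bayes character of $T^2$-, $R^2$-, and other fully invariant
tests for classical multivariate normal problems.
\emph{Ann. Math. Statist.} 36, 747--770.

\bibitem[Leeb and Kabaila(2017)]{LK17}
H.~Leeb and P.~Kabaila (2017).
Admissibility of the usual confidence set for the mean of a univariate or
bivariate normal population: The unknown-variance case.
\emph{J. R. Stat. Soc. Ser. B} 79, 801--813. Also arXiv:1809.07541.

\bibitem[Lehmann and Stein(1948)]{LS48}
E.~L. Lehmann and C.~Stein (1948).
Most powerful tests of composite hypotheses. I. Normal distributions.
\emph{Ann. Math. Statist.} 19, 495--516.

\end{thebibliography}
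}

\end{document}
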